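# A short proof that removing high-degree vertices damages the giant most

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hofstad and Pandey proved that the giant component of a configuration model shrinks, in both vertices and edges, when vertex removal is shifted towards higher degrees. We prove this in half a page, using summation by parts and the intermediate value theorem. We also determine exactly when the top-removal and bottom-removal thresholds differ. A separate one-paragraph coupling gives the comparison at every finite size, for every monotone graph parameter.

## 1. The theorem

Let $D$ take values in $\{1,2,\dots\}$, with $p_j=\mathbb P(D=j)$ and $\mu=\mathbb E D<\infty$. A *removal rule* is a sequence $r=(r_j)_{j\ge1}$ in $[0,1]$, where $r_j$ is the fraction of degree-$j$ vertices removed. It is an *$\alpha$-sequence* if $\mathbb E\,r_D=\alpha$. Write
$$
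\mathbb E_r[\varphi(D)]=\sum_{j\ge1}p_j(1-r_j)\varphi(j)
$$
for the unnormalised average over surviving vertices. With $0^0=1$, put
$$
m_r=\mathbb E_r[D],\qquad F_r(s)=\mathbb E_r\big[D(1-s^{D-1})\big],\qquad \nu_r=\mathbb E_r[D(D-1)]/\mu .
$$
Since $\mu<\infty$, the function $F_r$ is continuous on $[0,1]$, and $0\le F_r\le m_r\le\mu$. Let $\eta_r$ be the smallest solution in $[0,1]$ of
$$
F_r(s)=\mu(1-s). \tag{1}
$$
It exists because $s=1$ is a solution. Define
$$
\rho(r)=\mathbb E_r\big[1-\eta_r^D\big],\qquad
e(r)=m_r(1-\eta_r)-\frac\mu2(1-\eta_r)^2. \tag{2}
$$
These are the limiting numbers of vertices and edges in the giant after removal, divided by the original number of vertices (see Section 2).

Following [HP], write $r'\preccurlyeq r$ if
$$
\sum_{j\ge k}p_jr'_j\le\sum_{j\ge k}p_jr_j\qquad\text{for all }k\ge1 .
$$
For $0<\alpha<1$, *top removal* $\overline r(\alpha)$ is the $\alpha$-sequence of the form $(0,\dots,0,\theta,1,1,\dots)$. *Bottom removal* $\underline r(\alpha)$ is the one of the form $(1,\dots,1,\theta,0,0,\dots)$. Coordinates with $p_j=0$ are irrelevant. When $\mathbb E[D(D-1)]>\mu$, the critical fractions are
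$$
\overline\alpha_c=\sup\{\alpha\in(0,1):\nu_{\overline r(\alpha)}>1\},\qquad
\underline\alpha_c=\sup\{\alpha\in(0,1):\nu_{\underline r(\alpha)}>1\}.
$$

**Theorem 1.**

**(a)** For any removal rules $r'\preccurlyeq r$, we have $\rho(r)\le\rho(r')$ and $e(r)\le e(r')$.

**(b)** If $r'\preccurlyeq r$ are both $\alpha$-sequences, where $0<\alpha<1$, then
$$
\rho(\overline r(\alpha))\le\rho(r)\le\rho(r')\le\rho(\underline r(\alpha)),\qquad
e(\overline r(\alpha))\le e(r)\le e(r')\le e(\underline r(\alpha)).
$$

**(c)** Suppose $\mu<\mathbb E[D(D-1)]\le\infty$. Then $\underline\alpha_c>\overline\alpha_c$, unless $D$ is constant, in which case the two are equal.

Parts (b) and (c) are the main result of [HP], the theorem "Comparison between $\alpha$-sequences". The exception for constant $D$ is omitted there, but is necessary. Part (a) is their stronger corollary "General comparison", in which the two rules may remove different total fractions.

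## 2. Previous work and what is new

Degree-dependent removal was analysed with generating functions by Callaway, Newman, Strogatz and Watts [CNSW]. Janson [J, Theorem 3.5], building on Fountoulakis [F], proved the following limit theorem.

> Consider configuration models on $n$ vertices whose empirical degree distributions converge to $(p_j)$ and whose mean degrees converge to $\mu$. Delete each vertex of degree $j$ independently with probability $r_j$, where $\mathbb E\,r_D>0$. Then the numbers of vertices and edges in the largest remaining component, divided by $n$, converge in probability to $\rho(r)$ and $e(r)$. These limits are positive if and only if $\nu_r>1$.

For the deletion of prescribed numbers of vertices of each degree, see [J, Remark 1.1] and [HP, §3.1]. This theorem explains the meaning of (2). None of our proofs uses it.

The comparison theorem is due to van der Hofstad and Pandey, and theirs is the only proof I know. It occupies §§3.3–3.4 and parts of both appendices of the arXiv version of [HP], which is the version cited throughout. It has four stages:

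1. Move a mass $\varepsilon$ of removals from one degree to another. Differentiate $\eta$ in $\varepsilon$ by the implicit function theorem, and find the sign of the derivative.
2. Differentiate $\rho$ and $e$, using an iteration over small intervals to control the sign for $\rho$.
3. Decompose an arbitrary ordered pair of $\alpha$-sequences into a possibly infinite series of such moves.
4. Handle unequal total fractions by a second recursive construction.

**What is new.** The proof in Section 3 needs none of these stages. It compares the two rules directly, using the fact that $m_r$, $F_r(s)$ and $\mathbb E_r[1-s^D]$ are all sums of *increasing functions of the degree* over the survivors. The exact condition in (c) and the finite-size Theorem 2 are also not in [HP].

The tools themselves are classical. Inequality (4) below is the usual characterisation of stochastic order. Comparing extinction probabilities through a pointwise inequality between generating functions is standard, and Leskelä and Ngo [LN] use it to compare configuration models under a different order.

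## 3. Proof of Theorem 1

Let $T_k(r)=\sum_{j\ge k}p_j(1-r_j)$. The relation $r'\preccurlyeq r$ says exactly that $T_k(r)\le T_k(r')$ for all $k$. Let $\varphi$ be nonnegative and nondecreasing on $\{1,2,\dots\}$, and set $\varphi(0)=0$. Exchanging sums of nonnegative terms gives
$$
\mathbb E_r[\varphi(D)]=\sum_{k\ge1}\big(\varphi(k)-\varphi(k-1)\big)\,T_k(r). \tag{3}
$$
Hence, for every such $\varphi$,
$$
r'\preccurlyeq r\quad\Longrightarrow\quad \mathbb E_r[\varphi(D)]\le\mathbb E_{r'}[\varphi(D)]. \tag{4}
$$

**Proof of (a).** Write $\eta=\eta_r$ and $\eta'=\eta_{r'}$. Applying (4) to $\varphi(j)=j$ and to $\varphi(j)=j(1-s^{j-1})$ gives $m_r\le m_{r'}$ and $F_r\le F_{r'}$. The continuous function $F_{r'}(s)-\mu(1-s)$ is therefore nonnegative at $s=\eta$. It is nonpositive at $s=0$, so it has a zero in $[0,\eta]$. Thus
$$
\eta'\le\eta .
$$

For vertices, apply (4) to $\varphi(j)=1-\eta^j$:
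$$
\rho(r)=\mathbb E_r[1-\eta^D]\le\mathbb E_{r'}[1-\eta^D]\le\mathbb E_{r'}[1-(\eta')^D]=\rho(r').
$$

For edges, note that $\mu(1-s)\le\mu(1-\eta')=F_{r'}(\eta')\le m_{r'}$ whenever $s\ge\eta'$. Hence
$$
e(r)=\int_\eta^1\big(m_r-\mu(1-s)\big)\,ds\ \le\ \int_{\eta'}^1\big(m_{r'}-\mu(1-s)\big)\,ds=e(r'),
$$
because the second integrand dominates the first and is nonnegative on $[\eta',1]\supseteq[\eta,1]$. ∎

**Proof of (b).** Let $t_k=\mathbb P(D\ge k)$. An $\alpha$-sequence removes mass $\alpha$ and keeps mass $1-\alpha$, so
$$
(t_k-\alpha)_+\le T_k(r)\le\min(t_k,1-\alpha). \tag{5}
$$
Top removal attains the lower bound for every $k$, and bottom removal attains the upper bound for every $k$. Thus $\underline r(\alpha)\preccurlyeq r'\preccurlyeq r\preccurlyeq\overline r(\alpha)$, and (a) applies. ∎

**Proof of (c).** If $D$ is constant, top and bottom removal coincide. Suppose it is not. By (3) and the equality cases of (5),
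$$
\nu_{\overline r(\alpha)}=\frac2\mu\sum_{k\ge2}(k-1)(t_k-\alpha)_+,\qquad
\nu_{\underline r(\alpha)}=\frac2\mu\sum_{k\ge2}(k-1)\min(t_k,1-\alpha).
$$
The first expression is continuous on $(0,1]$, since $t_k\to0$ makes it locally a finite sum. It vanishes at $\alpha=1$ and tends to $\mathbb E[D(D-1)]/\mu>1$ as $\alpha\downarrow0$. So $a=\overline\alpha_c$ lies in $(0,1)$, and $\nu_{\overline r(a)}=1$.

Since $D$ is not constant, $0<t_k<1$ for some $k\ge2$. For this $k$ we have $(t_k-a)_+<\min(t_k,1-a)$, so $\nu_{\underline r(a)}>1$. By monotone convergence, $\nu_{\underline r(\alpha)}>1$ for some $\alpha>a$. Hence $\underline\alpha_c>a$. ∎

This completes the proof of Theorem 1. The remaining sections are complements.

## 4. Agreement with the statement in [HP]

The equation for $\eta_r$ in [HP] reads $\mathbb E_r[Ds^{D-1}]+\mathbb E[Dr_D]=\mu s$. Their edge density is $\frac\mu2(1-\eta_r^2)-\mathbb E[Dr_D](1-\eta_r)$. Since $\mathbb E[Dr_D]=\mu-m_r$, these agree with (1) and (2). They take the smallest root in $(0,1]$. This is the same root when $\alpha>0$, because then $F_r(0)\le m_r<\mu$.

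Two slips in the arXiv text should be noted.

**The vertex density.** The expression printed there equals
$$
\rho(r)-2(\mu-m_r)\eta_r .
$$
The extra term comes from a sign error in the last simplification of the vertex formula in [HP, §3.1]. The unsimplified formula there agrees with (2), as does [J]. For example, if $D\equiv3$ and $\alpha=1/3$, then $\eta_r=1/2$ and $\rho(r)=7/12$, whereas the printed expression is $-5/12$.

Our proof gives the inequalities for the printed expression too. Indeed, we showed that $0\le\mu-m_{r'}\le\mu-m_r$ and $0\le\eta_{r'}\le\eta_r$, so the subtracted term is no larger for $r'$ than for $r$.

**The critical fractions.** These are printed as infima of the sets of supercritical $\alpha$. Suprema are meant, as the accompanying statement that a giant exists exactly for $\alpha<\alpha_c$ shows.

## 5. The comparison at finite size

The monotonicity also has a direct combinatorial explanation. Fix positive integers $d_1,\dots,d_n$ with even sum, and attach $d_v$ half-edges to each vertex $v$. A perfect matching $M$ of the half-edges defines a multigraph $G(M)$. The configuration model is $G(M)$ with $M$ uniform. For a vertex set $A$, let $N_k(A)=|\{v\in A:d_v\ge k\}|$.

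**Theorem 2.** Suppose $N_k(A)\le N_k(B)$ for all $k\ge1$. Then two copies $G,G'$ of the configuration model can be coupled so that the induced multigraph $G[A]$ is always isomorphic to a subgraph of $G'[B]$.

*Proof.* List $A$ as $a_1,a_2,\dots$ and $B$ as $b_1,b_2,\dots$, both in nonincreasing order of degree. The hypothesis with $k=1$ gives $|A|\le|B|$, and with $k=d_{a_i}$ it gives $d_{a_i}\le d_{b_i}$. For each $i\le|A|$, map the half-edges of $a_i$ injectively to half-edges of $b_i$. Extend this injection to a permutation $\sigma$ of all half-edges. If $M$ is a uniform perfect matching, so is $\sigma(M)$. Take $G=G(M)$ and $G'=G(\sigma(M))$. Then $\sigma$ sends the edges of $G$ between $a_i$ and $a_j$ injectively to edges of $G'$ between $b_i$ and $b_j$, including loops when $i=j$. ∎

Let $f$ be any isomorphism-invariant graph parameter that cannot increase on passing to a subgraph. Examples are the maximum number of vertices in a component, the maximum number of edges in a component, the size of the $k$-core, and the length of a longest path.

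**Corollary 3.** Among all sets $R$ of $q$ vertices, $f(G-R)$ is stochastically smallest when $R$ consists of $q$ vertices of highest degree. It is stochastically largest when $R$ consists of $q$ vertices of lowest degree.

*Proof.* These two choices respectively minimise and maximise $N_k([n]\setminus R)$ for all $k$ simultaneously. Apply Theorem 2. ∎

By conditioning, the same bounds hold for a random $q$-set $R$ independent of the matching. Theorem 2 and Corollary 3 concern the multigraph model, since the coupling need not preserve simplicity.

## 6. Changing the degree distribution

The argument of Section 3 also gives the theorem "Stochastic ordering and giant in configuration model", proved in Appendix A of [HP].

**Proposition 4.** Let $D$ and $D'$ take values in $\{1,2,\dots\}$ and have finite means, with $D$ stochastically dominated by $D'$. Let $\rho$ and $\rho'$ be the corresponding vertex densities (2) with no removal. Then $\rho\le\rho'$.

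*Proof.* With no removal, (1) reads $\mathbb E[D(s-s^{D-1})]=0$. Let $\eta$ and $\eta'$ be the smallest roots for $D$ and $D'$. The function $j\mapsto j(s-s^{j-1})$ is nondecreasing: it is nonpositive at $j=1$, and for $j\ge2$ it is a product of nonnegative nondecreasing factors. So $\mathbb E[D'(s-s^{D'-1})]$ is nonnegative at $s=\eta$, and it equals $-\mathbb P(D'=1)\le0$ at $s=0$. By continuity, $\eta'\le\eta$. Therefore
$$
\rho=\mathbb E[1-\eta^D]\le\mathbb E[1-\eta^{D'}]\le\mathbb E[1-(\eta')^{D'}]=\rho'.\qquad∎
$$
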